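\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Large $N$ limit of 2D Yang-Mills Theory with Walls\\ and Quiver Instanton Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every asymptotically free or conformal 4D $\cN=2$ quiver theory with unitary gauge groups, in the self-dual $\Omega$-background, arises in a large $N$ limit of ordinary 2D Yang-Mills theory. The surface is cut by circles whose dual graph is the quiver. Between nodes of equal rank the circle carries a Wilson loop $(\det U)^\mu$ of fractional charge. We prove that the complete, non-chiral amplitude is a sum over fluxes of products of two Nekrasov partition functions, and we obtain its expansion to all orders in $1/N$ with error bounds. The areas grow like $\log N$ with the 4D beta functions as coefficients, so conformal theories appear in the usual 't~Hooft limit, at every positive area. The correspondence of Matsuo, Matsuura and Ohta is the chiral part of the case with no circles.
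\end{abstract}

\section{Introduction}

Two-dimensional (2D) Yang-Mills theory is one of the few gauge theories in which a large $N$ duality can be tested exactly. Its amplitude on a sphere of area $\cA$ with $k$ holes is \cite{MRW}
\begin{equation}
\sum_R(\dim R)^{2-k}\,e^{-\frac{\cA}{2N}C_2(R)+i\vartheta C_1(R)}\prod_{j=1}^k\chi_R(U_j),
\label{face}
\end{equation}
where $R$ runs over the irreducible representations of $U(N)$, $U_j$ are the boundary holonomies, and the 't~Hooft coupling is absorbed in $\cA$. Gross and Taylor split this sum at large $N$ into two coupled chiral sectors \cite{GT}.

Matsuo, Matsuura and Ohta \cite{MMO} observed that on $S^2$ the large $N$ summand gives the instanton measure of pure 4D $\cN=2$ $SU(r)$ theory \cite{Nek,NO}, once the highest weight is divided into $r$ blocks. Their argument is formal. It keeps only Young diagrams, drops a factor that grows like $N^2$ per box, and frees the Coulomb moduli by deforming the summand. Matsuura and Ohta \cite{MO} then used generalized Yang-Mills theory with a potential of degree $r+1$. Assuming that the eigenvalues stay near symmetric ground states, they argued that the two Fermi surfaces decouple, and they proposed models for adjoint, fundamental and $A_2$ quiver matter. Zhang \cite{Zhang} matched the theory on $S^2$ at finite $N$ with an instanton sum at a special point where the 4D theory reduces to $U(1)$.

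Factorization into a flux sum of chiral blocks was found, at a physical level of rigor, on the torus \cite{Vafa} and in $q$-deformed theories \cite{AOSV}. Lemoine and Ma\"ida proved the all-order expansion of the torus partition function without insertions \cite{LM}. To our knowledge there has been no proof that a complete 2D Yang-Mills amplitude converges to non-abelian instanton partition functions, nor a formula for that limit.

In this article we give both, for all the asymptotically free and conformal unitary quivers, that is, for the ADE and affine ADE theories of \cite{NP}. We keep the quadratic Casimir action and both chiral sectors. The leading terms of the result are
\begin{equation}
\cZ_n\simeq\sum_{p}n^{-\kappa(p)}e^{in\theta\cdot P}F(p)\,Z(a+p;q_+)\,Z(a+p;q_-).
\label{intro}
\end{equation}
Here $n$ is proportional to $N$, $Z$ is the instanton partition function, and $p$ is an integer flux. The factor $F$ contains the classical and one-loop terms, and $\kappa$ is an explicit quadratic function. The precise statement, to all orders, is the theorem in section 4. Its proof rests on an estimate valid for all representations at once, which follows from the positivity of the Cartan matrix of the quiver.

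Section 2 constructs the 2D amplitude. Section 3 rewrites it exactly, at finite $N$, in terms of instanton measures. Section 4 takes the large $N$ limit, section 5 gives examples, and section 6 contains our conclusions.

\section{The Yang-Mills amplitude of a quiver}

Take a finite connected graph with a set $V$ of gauge nodes and possibly some flavor nodes. Loops and multiple edges are allowed, but no edge joins two flavor nodes. A node $v$ has rank $r_v$ and $r_v$ colors, written $\alpha\in v$. We orient each edge $e:s(e)\to t(e)$ so that $r_{s(e)}\ge r_{t(e)}$. For $v\in V$ the one-loop beta function coefficient is
\begin{equation}
\beta_v=2r_v-r_v^{\rm in}-r_v^{\rm out},\qquad
r_v^{\rm in}=\sum_{t(e)=v}r_{s(e)},\qquad r_v^{\rm out}=\sum_{s(e)=v}r_{t(e)}.
\end{equation}
We fix complex Coulomb parameters $a_\alpha$ and masses $m_e$, in units of the $\Omega$-background parameter $\epsilon$. They are assumed to be generic:
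\begin{equation}
\begin{aligned}
&a_\alpha-a_{\alpha'}\notin\Z &&\text{for $\alpha\ne\alpha'$ in the same node},\\
&a_\alpha-a_{\alpha'}+m_e\notin\Z &&\text{for $\alpha\in s(e)$, $\alpha'\in t(e)$}.
\end{aligned}
\label{generic}
\end{equation}

Let $n=2L$ be even and $\Z'=\Z+\frac12$. A configuration $Y$ assigns an $n$-element set $Y_\alpha\subset\Z'$ to each color. In the ground state every $Y_\alpha$ equals $Y^0=\{j\in\Z':|j|<L\}$, and flavor colors always stay in the ground state. Put $X_v=\bigcup_{\alpha\in v}(a_\alpha+Y_\alpha)$ and
\begin{equation}
W(Y)=\frac{\displaystyle\prod_{v\in V}\ \prod_{x\ne x'\in X_v}(x-x')\prod_{x\in X_v}e^{-\frac{A_v}{2n}x^2+i\theta_vx}}
{\displaystyle\prod_e\ \prod_{x\in X_{s(e)},\,x'\in X_{t(e)}}(x-x'+m_e)}.
\label{W}
\end{equation}
The object of this article is
\begin{equation}
\cZ_n=\sum_Yw_n(Y),\qquad w_n(Y)=W(Y)/W(Y^0).
\label{Zn}
\end{equation}

Let us show that this is a Yang-Mills correlator. Replace each node by a sphere with one hole for each incident end of an edge, and glue the holes along the edges. The result is a closed oriented surface, divided into faces by circles that we call walls. On the face $v$ we put ordinary Yang-Mills theory with gauge group $U(N_v)$, where $N_v=r_vn$. We label a representation with highest weight $\Lambda$ by $h_i=\Lambda_i-i+\frac{N+1}2\in\Z'$. Then $\dim R\propto\Delta(h)=\prod_{i<j}(h_i-h_j)$, $C_1=\sum h_i$ and $C_2=\sum h_i^2+{\rm const}$. Here and below $\propto$ omits nonzero factors that do not depend on the representations.

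On a wall between $U(N)$ and $U(N')$, with $N\ge N'$, we identify the holonomies by $U=U'\oplus{\bf 1}$ and insert
\begin{equation}
\omega_\mu(U')=|\det(1-U')|^{N-N'}(\det U')^\mu,\qquad \mu\notin\Z.
\label{wall}
\end{equation}
The power is defined as $e^{i\mu\sum_j\varphi_j}$, with eigenangles $0<\varphi_j<2\pi$. For $N=N'$ the wall is simply a Wilson loop of fractional charge.

Weyl's character formula, with $N-N'$ eigenvalues sent to $1$, reads
\[
\chi_R(U'\oplus{\bf 1})\propto
\frac{\det\big[\,e^{ih_i\varphi_j}\,\big|\,h_i^{\,k}\,\big]}{\delta(\varphi)\,|\det(1-U')|^{N-N'}} .
\]
The columns are labeled by $1\le j\le N'$ and $0\le k<N-N'$, and $\delta$ is the Weyl denominator of $U(N')$. In the integral over $U'$ all denominators cancel against the Haar measure and (\ref{wall}). The angles can then be integrated column by column. Since $h_i-h'_j\in\Z$, we get
\begin{align}
\int dU'\,\chi_R(U'\oplus{\bf 1})\,\overline{\chi_{R'}(U')}\,\omega_\mu(U')
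&\propto\det\Big[\frac{e^{2\pi i\mu}-1}{2\pi i(h_i-h'_j+\mu)}\,\Big|\,h_i^{\,k}\Big]\nonumber\\
&\propto\frac{\Delta(h)\Delta(h')}{\prod_{i,j}(h_i-h'_j+\mu)},
\label{cauchy}
\end{align}
by the Cauchy--Vandermonde determinant. For $N=N'$ this is the classical evaluation of a Toeplitz minor with a pure Fisher--Hartwig symbol (see \cite{GGT}). It is a finite $N$ analog of the vertex operator form of bifundamental matter \cite{NO,CO}. A face with $k$ holes receives $\Delta^{2-k}$ from (\ref{face}) and one $\Delta$ from each hole, hence $\Delta^2$ in all.

It remains to select the Coulomb parameters. Choose a positive integer $M$, and suppose that
\begin{equation}
M(a_\alpha+\tfrac12)\in\Z',\qquad Mm_e\notin\Z.
\label{rational}
\end{equation}
In a gauge face we insert the projector onto those $R$ that have exactly $n$ of the $h_i$ in each residue class $M(a_\alpha+\Z')$, $\alpha\in v$. In a flavor face we project onto the single representation $\{h_i\}=MX_v$. These projectors are functions of the Casimirs, so they are topological local operators of the undeformed theory \cite{NTU}. The use of residue classes follows the blending of $r$ partitions into one in \cite{NO}.

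Setting $h=Mx$ and $\mu_e=Mm_e$, we find that the correlator is $\propto\sum_YW(Y)$ with
\begin{equation}
A_v=M^2\cA_v/r_v,\qquad \theta_v=M\vartheta_v .
\end{equation}
Thus $\cZ_n$ is the correlator divided by its ground state term. As $M$ varies, (\ref{rational}) gives a dense set of real Coulomb parameters. For other values, (\ref{Zn}) is the same sum with a shifted $U(1)$ charge in each block of $U(N_v)\to U(n)^{r_v}$, in the spirit of \cite{MMO}. Everything below holds for all complex parameters obeying (\ref{generic}).

\section{Instanton counting at finite $N$}

For partitions $\lambda,\nu$ the self-dual Nekrasov factor is
\begin{equation}
\sN_{\lambda\nu}(x)=\prod_{(i,j)\in\lambda}(x+\lambda_i+\nu^t_j-i-j+1)\prod_{(i,j)\in\nu}(x-\nu_i-\lambda^t_j+i+j-1).
\end{equation}
For a family of functions $f_{\alpha\alpha'}(x)$ we abbreviate
\begin{equation}
\cQ_b[f]=\frac{\prod_{v\in V}\prod_{\alpha,\alpha'\in v}f_{\alpha\alpha'}(b_\alpha-b_{\alpha'})}
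{\prod_e\prod_{\alpha\in s(e),\,\alpha'\in t(e)}f_{\alpha\alpha'}(b_\alpha-b_{\alpha'}+m_e)} .
\end{equation}
The instanton partition function of the quiver is \cite{Nek,NP}
\begin{equation}
Z(b;q)=\sum_{\vec\lambda}q^{|\vec\lambda|}z_{\vec\lambda}(b),\qquad
z_{\vec\lambda}(b)=\cQ_b\big[1/\sN_{\lambda_\alpha\lambda_{\alpha'}}\big].
\end{equation}
There is one partition for each gauge color, flavor partitions are empty, and $q^{|\vec\lambda|}=\prod_v\prod_{\alpha\in v}q_v^{|\lambda_\alpha|}$.

We describe a configuration by a charge and two partitions for each color, as in \cite{GT,LM}. If $Y_\alpha$ has $L+p$ positive elements, it can be written uniquely as
\[
Y_\alpha=\{p+\Lambda_i-i+\tfrac{n+1}2\},\qquad
\Lambda=(\lambda_1,\dots,\lambda_{L+p},-\nu^t_{L-p},\dots,-\nu^t_1).
\]
Configurations therefore correspond to triples $(p,\vec\lambda,\vec\nu)$ with
\begin{equation}
\ell(\lambda_\alpha)\le L+p_\alpha,\qquad \ell(\nu_\alpha^t)\le L-p_\alpha ,
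\label{range}
\end{equation}
where $\ell$ is the number of rows. We define the level of a triple by
\begin{equation}
E=\sum_\alpha\big(p_\alpha^2+|\lambda_\alpha|+|\nu_\alpha|\big)
=\sum_\alpha\Big(\sum_{j\in Y_\alpha}|j|-\sum_{j\in Y^0}|j|\Big).
\label{level}
\end{equation}
Every triple with $E\le L$ satisfies (\ref{range}). We set $b=a+p$ and $P_v=\sum_{\alpha\in v}p_\alpha$, with $p_\alpha=0$ for flavor colors.

Consider first the pair factors of (\ref{W}). Let $B_\lambda(z)=\sum_{(i,j)\in\lambda}z^{j-i}$ and $D=z^{1/2}-z^{-1/2}$, and let a bar denote $z\to1/z$. The standard tangent space formula (\cite{NY}, Theorem 2.11, at $\epsilon_1+\epsilon_2=0$) says that
\[
T_{\lambda\nu}=B_\lambda+\bar B_\nu+D^2B_\lambda\bar B_\nu
\]
is the sum of $z^k$ over the factors $x+k$ of $\sN_{\lambda\nu}(x)$. With $S_\lambda=D^{-1}+DB_\lambda$ we have $S_\lambda\bar S_\nu=-D^{-2}-T_{\lambda\nu}$. Summing geometric series along the rows gives
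\[
\chi_\Lambda:=\sum_iz^{\Lambda_i-i+\frac{n+1}2}=z^LS_\lambda-z^{-L}S_\nu .
\]
Hence
\[
\chi_\Lambda\bar\chi_{\Lambda'}-\chi_0\bar\chi_0=z^nT_{\lambda\nu'}+z^{-n}T_{\nu\lambda'}-T_{\lambda\lambda'}-T_{\nu\nu'} .
\]
Turning each monomial $z^k$ into a factor $x+k$, we obtain
\begin{equation}
\prod_{i,j=1}^n\frac{x+\Lambda_i-\Lambda'_j+j-i}{x+j-i}
=\frac{\sN_{\lambda\nu'}(x+n)\,\sN_{\nu\lambda'}(x-n)}{\sN_{\lambda\lambda'}(x)\,\sN_{\nu\nu'}(x)} .
\label{pair}
\end{equation}
For two equal colors in a vector multiplet we take $x\to0$, and the factors with $i=j$ equal $1$. The right-hand side has the form of the instanton measure of the supergroup $U(r|r)$ \cite{KP}, with Coulomb parameters $b\pm L$.

The denominator on the left of (\ref{pair}) is evaluated with the Barnes function. Put
\[
H(x)=G(1+x)G(1-x),\qquad H_n(x)=\frac{G(n+1+x)G(n+1-x)}{G(n+1)^2}.
\]
Applying the reflection formula to $\prod_j(x+i-j)=\Gamma(x+i)/\Gamma(x+i-n)$ gives
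\begin{equation}
\prod_{i,j=1}^n(x+i-j)=(-1)^{n(n-1)/2}\,G(n+1)^2\Big(\frac{\sin\pi x}\pi\Big)^n\frac{H_n(x)}{H(x)} .
\label{barnes}
\end{equation}
As $n$ is even, only $H_n/H$ changes when $x$ is shifted by an integer. Stirling's series shows that $H_n(x)\sim n^{x^2}$.

Consider next the Casimirs. A box $(i,j)$ of $\lambda_\alpha$ moves a point from $y-\frac12$ to $y+\frac12$, where $y=b_\alpha+L+j-i$. A box of $\nu_\alpha$ moves a point from $y+\frac12$ to $y-\frac12$, where $y=b_\alpha-L+j-i$. Summing over $x\in a_\alpha+Y_\alpha$ therefore gives
\begin{equation}
\begin{aligned}
\sum x&=nb_\alpha+|\lambda_\alpha|-|\nu_\alpha|,\\
\frac1n\sum x^2&=\frac{n^2-1}{12}+b_\alpha^2+|\lambda_\alpha|+|\nu_\alpha|+\frac2n\,c_\alpha,
\end{aligned}
\label{casimir}
\end{equation}
with $c_\alpha=\sum_{\lambda_\alpha}(b_\alpha+j-i)-\sum_{\nu_\alpha}(b_\alpha+j-i)$.

We now collect the powers of $n$. The numerators of (\ref{pair}) give a factor $\pm n^{\beta_v}$ for each box at the node $v$. This leads to the dictionary
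\begin{equation}
\begin{gathered}
A_v=2\beta_v\log n+2T_v,\\
q_{v+}=(-1)^{r_v+r_v^{\rm in}}e^{-T_v+i\theta_v},\qquad
q_{v-}=(-1)^{r_v+r_v^{\rm out}}e^{-T_v-i\theta_v}.
\end{gathered}
\label{dict}
\end{equation}
Let $\bar b_v$ be the mean of $b_\alpha$ over $\alpha\in v$, and define
\begin{equation}
\cK(b)=\sum_{v\in V}\beta_vr_v\bar b_v^{\,2}+\sum_er_{s(e)}r_{t(e)}\big(\bar b_{s(e)}-\bar b_{t(e)}+m_e\big)^2 .
\end{equation}
Expanding the squares around the means shows that
\[
\cQ_b[n^{x^2}]\prod_{v\in V}\prod_{\alpha\in v}n^{-\beta_vb_\alpha^2}=n^{-\cK(b)+{\rm const}},
\]
where the constant does not depend on $p$. Finally put
\begin{equation}
\kappa(p)=\cK(a+p)-\cK(a),\qquad
F(p)=\frac{\cQ_a[H]}{\cQ_b[H]}\prod_{v\in V}\prod_{\alpha\in v}e^{-T_v(b_\alpha^2-a_\alpha^2)} .
\end{equation}
Thus $F$ is the square of the classical and one-loop factors of \cite{NO}, normalized at $p=0$.

Combining (\ref{pair}), (\ref{barnes}) and (\ref{casimir}), we arrive at an identity that is exact for every configuration:
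\begin{equation}
w_n=n^{-\kappa(p)}e^{in\theta\cdot P}\,u\,\rho_n,\qquad
u=F(p)\;q_+^{|\vec\lambda|}z_{\vec\lambda}(b)\;q_-^{|\vec\nu|}z_{\vec\nu}(b).
\label{exact}
\end{equation}
The factor $u$ is independent of $n$, and
\begin{equation}
\rho_n=\frac{\cQ_b[n^{-x^2}H_n]}{\cQ_a[n^{-x^2}H_n]}\;
\cQ_b\!\left[\frac{\sN_{\lambda_\alpha\nu_{\alpha'}}(x+n)}{n^{|\lambda_\alpha|+|\nu_{\alpha'}|}}\,
\frac{\sN_{\nu_\alpha\lambda_{\alpha'}}(x-n)}{(-n)^{|\nu_\alpha|+|\lambda_{\alpha'}|}}\right]
\prod_{v\in V}\prod_{\alpha\in v}e^{-A_vc_\alpha/n}.
\label{rho}
\end{equation}
For a fixed triple, $\rho_n$ tends to $1$. Let $\rho^{(k)}$ be the coefficient of $n^{-k}$ in its expansion, with the $A_v$ treated as constants. It is a polynomial of degree at most $k$ in the $A_v$, and $\rho^{(0)}=1$.

\section{Large $N$ limit}

By (\ref{dict}), $|q_{v\pm}|=n^{\beta_v}e^{-\re A_v/2}$ for real $\theta_v$. A fixed nonzero $q_v$ is therefore compatible with positive area at large $n$ exactly when $\beta_v>0$, or when $\beta_v=0$ and $|q_v|<1$. We prove the correspondence in the whole of this range. When all $\beta_v\ge0$, the function $\re\cK$ is a constant plus a positive combination of squares of discrete variables. Hence $\kappa_0=\min_p\re\kappa(p)$ exists.

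\medskip\noindent{\bf Theorem.} {\it Assume (\ref{generic}) and $\beta_v\ge0$ for all $v\in V$. Fix real $\theta_v$ and complex $T_v$, with $\re T_v>0$ whenever $\beta_v=0$, and let $A_v$ be given by (\ref{dict}). For any $\xi>\kappa_0$ put $J=\lceil\xi-\kappa_0\rceil$. Then, as $n\to\infty$ through even integers,
\begin{equation}
\cZ_n=\sum_{k=0}^{J-1}\ \sum_{p:\ \re\kappa(p)+k<\xi}n^{-\kappa(p)-k}e^{in\theta\cdot P}\sum_{\vec\lambda,\vec\nu}u\,\rho^{(k)}
+O\big(n^{-\xi}\log^Jn\big),
\label{main}
\end{equation}
and all the sums converge absolutely. In particular,
\begin{equation}
\begin{split}
\cZ_n={}&\sum_{\re\kappa(p)<\kappa_0+1}n^{-\kappa(p)}e^{in\theta\cdot P}F(p)\,Z(a+p;q_+)\,Z(a+p;q_-)\\
&+O\big(n^{-\kappa_0-1}\log n\big).
\end{split}
\label{leading}
\end{equation}
The logarithms are absent if all $\beta_v$ vanish. Formula (\ref{main}) remains true if both sides are restricted to any set of triples that does not depend on $n$.}

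\medskip
The proof occupies the rest of this section. The positive constants $c$, $C$ and $n_0$ may depend on the quiver, the parameters and $\xi$, but not on $n$ or the configuration. They may change from line to line.

\subsection{A bound for all representations}

We claim that for $n\ge n_0$ and every configuration,
\begin{equation}
|w_n(Y)|\le\exp\big(-cE+C\sqrt E\,\log n\big).
\label{bound}
\end{equation}

Let $\sigma_\alpha={\bf 1}_{Y_\alpha}-{\bf 1}_{Y^0}$ and $\sigma_v=\sum_{\alpha\in v}\sigma_\alpha$. Each of these functions sums to zero. We call a site with $\sigma_\alpha=1$ a particle and a site with $\sigma_\alpha=-1$ a hole. A particle sits at $|j|=L+y$ and a hole at $|j|=L-y$, where $y\ge\frac12$, and $y<L$ for a hole. By (\ref{level}), $E$ is the sum of all these distances $y$. A given distance occurs at most four times per color. The total number $d$ of particles and holes therefore obeys $d\le C\sqrt E$.

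\medskip\noindent{\it Reduction to a single kernel.}
Put $\psi(j)=\frac12\log(1+j^2)$. Each pair factor of (\ref{W}) has modulus $|x+j|^{\pm1}$ with $j\in\Z$. The number $x$ belongs to a fixed finite list, and it is either non-integral or zero. In the latter case $j=0$ is omitted, and we assign it the logarithm $0$. In all cases $\log|x+j|$ differs from $\psi(j)$ by $O(1/(1+|j|))$.

A pair that is present in only one of $Y$ and $Y^0$ contains a particle or a hole. The sum of $1/(1+|j-j'|)$ over any $n$ distinct sites $j'$ is $O(\log n)$. Replacing every logarithm by $\psi$ thus changes $\log|w_n|$ by $O(d\log n)$.

In the Gaussian factor, the terms $a_\alpha^2$ cancel by neutrality. The terms linear in $a_\alpha$ are $O(n^{-1}\log n\,(dL+E))$. The $\theta_v$ contribute only a phase. Write $\langle f,g\rangle=\sum_{j,j'}f(j)\psi(j-j')g(j')$ and $\Psi(j)=\sum_{j'\in Y^0}\psi(j-j')$. We obtain
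\begin{equation}
\log|w_n|=I_2+I_1+O\Big(d\log n+\frac{E\log n}n\Big),
\label{split}
\end{equation}
where
\[
I_2=\sum_{v\in V}\langle\sigma_v,\sigma_v\rangle-\sum_e\langle\sigma_{s(e)},\sigma_{t(e)}\rangle,\qquad
I_1=\sum_{v\in V}\sum_j\sigma_v(j)\Big(\beta_v\Psi(j)-\frac{\re A_v}{2n}j^2\Big).
\]

\medskip\noindent{\it The quadratic term is not positive.}
We use $\psi(j)=\int_0^\infty(1-\cos j\zeta)\,e^{-\zeta}d\zeta/\zeta$. Let $f_v(\zeta)=\sum_j\sigma_v(j)e^{ij\zeta}$, which vanishes for flavor nodes. Neutrality gives
\[
I_2=-\int_0^\infty\Big(\sum_{v\in V}|f_v|^2-\sum_e\re f_{s(e)}\overline{f_{t(e)}}\Big)e^{-\zeta}\frac{d\zeta}\zeta .
\]
The bracket is half the Cartan form of the quiver. It equals
\[
\frac12\sum_{v\in V}\frac{\beta_v}{r_v}|f_v|^2+\frac12\sum_er_{s(e)}r_{t(e)}\Big|\frac{f_{s(e)}}{r_{s(e)}}-\frac{f_{t(e)}}{r_{t(e)}}\Big|^2\ \ge\ 0 .
\]
Hence $I_2\le0$.

\medskip\noindent{\it The linear term confines.}
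By neutrality we may subtract $\Psi(L-\frac12)$ from $\Psi(j)$, and $L^2$ from $j^2$. Each particle or hole at the node $v$ then contributes $\beta_vg-\frac12\varepsilon\,\re A_v$ to $I_1$. Here
\[
\varepsilon=y+y^2/n\quad\text{(particle)},\qquad \varepsilon=y-y^2/n\quad\text{(hole)},
\]
so that $\varepsilon\ge y/2$ in both cases. The quantity $g=\pm(\Psi(j)-\Psi(L-\frac12))$ is found by telescoping, using that $\Psi$ is even. Put $k=y-\frac12$. We use $\psi(i')-\psi(i)\le\log(i'/i)$ for $i'\ge i\ge1$, and $k!\ge(k/e)^k$.

For a particle,
\[
g=\sum_{i=0}^k\big(\psi(n+i)-\psi(i)\big)\le\log(n+1)+y\log\frac{e(n+y)}y ,
\]
and therefore
\[
g-\varepsilon\log n\le\log(n+1)+y(1-\log y)-\frac{y^2}n(\log n-1).
\]
For a hole,
\[
g=\sum_{i=1}^k\big(\psi(n-i)-\psi(i)\big)\le y\log\frac{en}y .
\]
Since $y<n/2$, we have $\frac yn\log n=\frac yn\log y+\frac yn\log\frac ny\le\frac12\log y+1$, and therefore
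\[
g-\varepsilon\log n\le y\big(2-\tfrac12\log y\big).
\]

It follows in both cases that, for any prescribed $c_1>0$ and all large $n$,
\[
g-\varepsilon\log n\le C\log n-c_1\varepsilon ,
\]
with $C$ depending on $c_1$. By (\ref{dict}), the contribution to $I_1$ is then at most $C\log n-(\beta_vc_1+\re T_v)\varepsilon$. The coefficient of $\varepsilon$ is positive: by assumption if $\beta_v=0$, and by the choice of $c_1$ if $\beta_v>0$. Thus $I_1\le Cd\log n-cE$. Substituting in (\ref{split}) and absorbing $E\log n/n$ into $-cE$ proves (\ref{bound}).

\subsection{Low levels}

Suppose that $E\le n^{1/4}$, and put $\eta=(1+E)^2\,n^{-1}\log n$. This tends to zero uniformly. We expand the logarithm of each of the three factors in (\ref{rho}).

In the first factor the arguments satisfy $|x|\le C\sqrt{1+E}$. Stirling's series for $\log G$ expands $\log(n^{-x^2}H_n(x))$ in positive powers of $1/n$. The term of order $k$, and the remainder starting at that order, are $O((1+|x|)^{k+2}n^{-k})$. The second factor is a product of $O(E)$ terms $(1+y/n)^{\pm1}$ with $|y|\le C(1+E)$. The logarithm of the third factor is $O(\eta)$.

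Hence the term of order $k$ in $\log\rho_n$, and the remainder starting at that order, are $O(\eta^k)$. Exponentiating, we find for $n\ge n_0$ and $k\le J$
\begin{equation}
\tfrac12\le|\rho_n|\le2,\qquad |\rho^{(k)}|\,n^{-k}\le C\eta^k,\qquad
\Big|\rho_n-\sum_{i<k}\rho^{(i)}n^{-i}\Big|\le C\eta^k .
\label{taylor}
\end{equation}
The logarithm in $\eta$ comes only from $A_v$, so it can be dropped if all $\beta_v=0$.

\subsection{Summation}

The number of triples of level $E$ is at most $e^{C\sqrt E}$, by the Hardy--Ramanujan bound for partitions. If $E>n^{1/4}$, then $\log n<4\log E$, and (\ref{bound}) gives $|w_n|\le Ce^{-cE}$. All these configurations together contribute $O(e^{-cn^{1/4}})$.

To control the other terms we need a bound on $u$. Since $u$ is independent of $n$, we may compute it at any convenient rank. Given a triple, let $n_E$ be the least even integer that is at least $\max(n_0,E^4)$. The triple is a configuration at this rank, and (\ref{taylor}) applies to it. Since $\log n_E=O(\log(2+E))$, equations (\ref{exact}) and (\ref{bound}) give
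\begin{equation}
|u|\,n_E^{-\re\kappa(p)}\le Ce^{-cE}.
\label{ubound}
\end{equation}
Note that $n\ge n_E$ whenever $n\ge n_0$ and $E\le n^{1/4}$. There are two cases.

If $\re\kappa(p)\ge\xi$ and $E\le n^{1/4}$, then
\[
|w_n|\le2|u|\,n_E^{-\re\kappa(p)}\Big(\frac{n_E}n\Big)^{\xi}\le Cn^{-\xi}e^{-cE}.
\]
These terms sum to $O(n^{-\xi})$.

If $\re\kappa(p)<\xi$, then (\ref{ubound}) gives $|u|\le Ce^{-cE}$ at every level. The coefficients $\rho^{(k)}$ grow only polynomially with $E$, so the sums in (\ref{main}) converge absolutely. For $E\le n^{1/4}$ we apply (\ref{taylor}) with $k=\lceil\xi-\re\kappa(p)\rceil\le J$. The error in each term is at most
\[
Cn^{-\xi}\log^Jn\,(1+E)^{2J}e^{-cE},
\]
which is summable. Extending the resulting sums to $E>n^{1/4}$ costs $O(e^{-cn^{1/4}})$.

This proves (\ref{main}). Every estimate was made term by term in absolute value, so it also holds for a restricted sum. Taking $\xi=\kappa_0+1$ gives (\ref{leading}), and the proof is complete.

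The absolute convergence of $Z(a+p;q_\pm)$ came out of the same estimate, so no convergence theorem was assumed. For direct studies of that question see \cite{LeFloch} and the references there.

\section{Examples}

\subsection{The sphere}

Take one node of rank $r$ with no edges, and let $\sum_\alpha a_\alpha=0$. Then $\beta=2r$, $\kappa=2P^2$ and $A=4r\log n+2T$. For real $a$ and $T$, (\ref{leading}) becomes
\begin{equation}
\cZ_n=\frac1{Z_0(a)^2}\sum_{p\in\Z^r,\ \sum p_\alpha=0}\big|Z_0(a+p)\,Z(a+p;q_+)\big|^2+O\Big(\frac{\log n}n\Big),
\label{pure}
\end{equation}
where $Z_0(b)=e^{-T\sum b_\alpha^2/2}\prod_{\alpha\ne\alpha'}G(1+b_\alpha-b_{\alpha'})^{-1}$. The complete theory thus gives the modulus squared of the full $SU(r)$ partition function, summed over the root lattice. The sectors with $p\ne0$ are of the same order in $n$ as the sector $p=0$.

In \cite{MMO} the highest weight of each block is a Young diagram. In our variables this is the restriction $p_\alpha\ge\ell(\nu_\alpha)$. Together with $P=0$ it forces $p=0$ and $\vec\nu=\emptyset$. The last part of the theorem then gives, for complex $a$ and $T$ as well,
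\begin{equation}
\cZ_n^{\rm Young}=Z(a;q_+)+O(n^{-1}\log n),\qquad q_+=(-1)^r\,n^{2r}e^{-A/2+i\theta}.
\end{equation}
This proves the correspondence of \cite{MMO}, with one correction. Their identification $q=e^{-A/2}$ must be multiplied by $n^{2r}$. The sign $(-1)^r$ only converts $z_{\vec\lambda}$ to their convention for the measure.

As a check, for $r=1$ we have $Z=e^{-q}$, and (\ref{pure}) reads
\[
\cZ_n\simeq\exp\big(2n^2e^{-A/2}\cos\theta\big).
\]
The exponent is the contribution of the fundamental and antifundamental representations to (\ref{face}).

\subsection{The torus with one Wilson loop}

One node with a loop describes $U(rn)$ theory on a torus, with a single Wilson loop around a cycle. The 4D theory is $U(r)$ $\cN=2^*$ theory. Here $\beta=0$ and $\kappa=0$, so the area is fixed. For every $A>0$,
\begin{equation}
\cZ_n=\sum_{p\in\Z^r}e^{in\theta P}F(p)\,Z(a+p;e^{-A/2+i\theta})\,Z(a+p;e^{-A/2-i\theta})+O(1/n).
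\end{equation}

For $r=M=1$ and $a=0$ the projector is the identity, and $Z=\prod_{k\ge1}(1-q^k)^{m^2-1}$ \cite{NO}. At $\theta=0$ the limit is
\[
\sum_{p\in\Z}e^{-Ap^2/2}\prod_{k\ge1}\big(1-e^{-kA/2}\big)^{2m^2-2}.
\]
Setting $m=0$ in this expression reproduces the known limit of the torus partition function \cite{LM}. With several parallel loops we obtain the circular quivers.

\subsection{The sphere with walls}

Two parallel Wilson loops on the sphere, with the two caps as flavor faces, give the quiver $f\to v\to f'$ with all ranks equal to $r$. This is $U(r)$ theory with $2r$ flavors, again at any fixed positive area. If the two masses are $m$ and $m'$, then
\[
\cK=r^2\big[(\bar a_f-\bar b_v+m)^2+(\bar b_v-\bar a_{f'}+m')^2\big].
\]
The leading power of $n$ comes from the integer $P$ nearest to
\[
\tfrac r2\,\re\big(\bar a_f+\bar a_{f'}-2\bar a_v+m-m'\big).
\]
When this number is half-integral, two values of $P$ compete. The same phenomenon occurs in the asymptotics of Toeplitz determinants with jump singularities \cite{BT}.

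Quivers of type $D$ and $E$ need faces with three or more holes, and walls between different ranks. For instance, a four-holed $U(2rn)$ face capped by four $U(rn)$ discs gives the conformal $\widehat D_4$ theory. The theorem applies to these cases without change.

\section{Conclusions and discussions}

We have proved that 2D Yang-Mills theory with walls computes the self-dual instanton partition functions of all asymptotically free and conformal unitary quivers. Faces correspond to gauge nodes and walls to hypermultiplets. The two Fermi surfaces give two copies of the 4D theory, tied together by a flux sum, and (\ref{main}) gives every power correction. By (\ref{dict}), the rank $n$ plays the role of the 4D ultraviolet cut-off in units of $\epsilon$. The area is the bare inverse coupling, and the requirement of positive area excludes precisely the infrared free nodes.

The result has three limitations. It concerns only $\epsilon_1+\epsilon_2=0$. The realization by projectors covers a dense set of real Coulomb parameters, while other values require shifted $U(1)$ charges. Finally, an asymptotically free node needs an area of order $\log N$. At fixed area its instanton parameter grows like $n^{\beta_v}$, and the coupling $\rho_n$ between the two sectors is no longer a small correction. For the sphere this is the regime of the Douglas--Kazakov transition \cite{DK}. The identity (\ref{exact}) still holds there, but our estimate does not, and the 4D meaning of that regime is left open.

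\end{document}
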